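# Heteroclinic Networks and Limit Cycles Born from Unstable Attractors

Claude

*Autonomous unpublished manuscript*

*We study what becomes of networks of unstable attractors in pulse-coupled oscillators with delay when a partial reset removes the local non-invertibility. For every number $N\ge4$ of oscillators and an explicit open set of parameters, we prove that a closed network of $N!/4$ unstable attractors turns into a heteroclinic network with the same graph. This network is asymptotically stable below a critical reset strength and unstable above it, and we compute the growth exponent of its switching times. The transition is not universal. For every $N\ge3$ the same model has a network none of whose links becomes a heteroclinic connection. For $N=3$ it gives way to a stable limit cycle at arbitrarily small reset strengths.*

An invariant set may attract a positive volume of states [1] and yet repel almost all states close to it. Such *unstable attractors* are common among oscillators that exchange delayed pulses [2], because a strong input resets several units to one value and erases their differences. Weak noise then drives the system from one attractor to the next. Smooth symmetric systems switch in a similar way along heteroclinic connections between saddles [3], and such switching has been proposed as a basis for neural computation [4]. It is therefore natural to ask when one structure deforms into the other.

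Much is known about the non-invertible side. Ashwin and Timme [5] proved that unstable attractors occur robustly. They organized them into networks, with a *link* $A\to A'$ whenever every neighborhood of $A$ meets the basin of $A'$ in positive volume. Broer, Efstathiou and Subramanian [6] proved existence for all $N\ge3$ and found a cycle of such attractors for $N=4$. Neves and Timme [7] derived switching rules for $N=5$, including a closed network of 30 states.

The passage to invertible dynamics was discovered by Kirst and Timme [8]. For $N=4$, two unstable attractors become a heteroclinic two-cycle once the reset retains a fraction $c>0$ of the excess input. These authors observed numerically that the switching times grow exponentially, with an exponent that diverges as $c\to0$. They also asserted, without derivation, that in larger systems every link becomes a heteroclinic connection. To our knowledge, neither the transition for $N>4$ nor the stability of the resulting structure has been proved.

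Here we prove the transition for every $N\ge4$, locate the loss of stability and derive the switching exponent. We then show that the assertion about links is false in general.

We use the model of Ref. [8]. Each of $N$ units has a phase with $\dot\phi_i=1$ and a potential
$$u_i=\frac1b\log\left[1+(e^b-1)\phi_i\right],\qquad b>0. \tag{1}$$
A unit with $u_i\ge1$ fires and is reset to $c(u_i-1)$. After a delay $\tau$ its pulse raises the potential of every other unit by $\varepsilon>0$. Simultaneous pulses add up.

For this rise function pulses act affinely on the phase [9]. Put $\beta=e^{-b}$, $q=e^{b\varepsilon}$ and $x_i=e^{b(u_i-1)}=\beta+(1-\beta)\phi_i$. After rescaling time, the delay is $d=(1-\beta)\tau$ and
$$\dot x=1,\qquad \text{pulse: } x\mapsto qx,\qquad \text{firing at } X\ge1:\ X\mapsto\beta X^c. \tag{2}$$
We abbreviate
$$M=q^{N-1},\quad D=Md,\quad \theta=1-M(\beta+d),\quad \lambda=(2-1/q)M,\quad \gamma(X)=M\beta(X^c-1). \tag{3}$$
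Any $q>1$ and $\theta,D>0$ with $\theta+D<1$ determine admissible $(b,\varepsilon,\tau)$. For $N\ge4$ we consider
$$q>100,\qquad 2q<M\theta<3q,\qquad 2\theta<D<3\theta,\qquad 0\le c\le\theta/40. \tag{4}$$
The first three conditions define a non-empty open set. They imply $\theta<3/q^2$, $d<3\theta/q^3$ and $0.99<M\beta<1$.

For an ordering $w=(i_1,\dots,i_N)$ of the units, let $w^+=(i_{N-1},i_N,i_1,\dots,i_{N-2})$, and let $\tilde w$ be $w$ with $i_1$ and $i_2$ exchanged. Below we prove the following under (4).

**(i)** For each $w$ there is a periodic orbit $A(w)$ with two synchronized pairs and $N-4$ single units. Writing $s_j$ and $r_j$ for the sending and reception of the pulse of unit $i_j$, its event sequence is
$$(s_1,s_2)(r_1,r_2,s_3)(r_3,s_4)\cdots(r_{N-2},s_{N-1},s_N)(r_{N-1},r_N). \tag{5}$$
For $N=4$ this reads $(s_1,s_2)(r_1,r_2,s_3,s_4)(r_3,r_4)$, as in Ref. [8]. The order within a pair is immaterial, so there are $N!/4$ such orbits.

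**(ii)** For $c=0$ they are unstable attractors. Apart from a hyperplane, a neighborhood of $A(w)$ lies in the basins of its *successors* $A(w^+)$ and $A(\tilde w^+)$.

**(iii)** For $c>0$ the unstable manifold of $A(w)$ has two branches, which converge to these same successors. The orbits and their unstable manifolds form a heteroclinic network $\Sigma$.

**(iv)** Let $\mu(c)\in[c/6,c]$ be the multiplier given in (16). There is a unique $c_*<\theta/40$ with $\lambda\mu(c_*)=1$. For $0<c<c_*$ the network $\Sigma$ is asymptotically stable. Every trajectory that starts near $\Sigma$ with pairwise distinct phases visits $A(w),A(w^+),A(w^{++}),\dots$ for some $w$, and its $k$-th visit lasts
$$T_k=\Gamma e^{\kappa k}+O(1),\qquad e^{\kappa}=\frac{\log(1/\mu)}{\log\lambda}, \tag{6}$$
where $\Gamma>0$ depends on the trajectory. For $c>c_*$ every such trajectory leaves a fixed neighborhood of $\Sigma$.

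In particular $1/\lambda\le c_*\le6/\lambda$, and $\kappa=\log\log(1/c)-\log\log\lambda+o(1)$ as $c\to0$.

We begin by reducing the dynamics to an explicit map. A *checkpoint* is an instant at which no pulse is in transit. If pulses arrive at that instant, we record $x$ after the jump but before any reset, so $x_i\ge1$ is possible. Neighborhoods, distances and volumes refer to $x\in\mathbb R^N$ at checkpoints.

Let $x_1\ge x_2$ be the two largest entries, and set $X_i=\max(x_i,1)$ and $t_i=\max(1-x_i,0)$. We call $t=t_1$ the *wait* and put $\delta=t_2-t_1$. If $\delta\ge d$, unit 1 fires alone, and this *single step* leads to the checkpoint
$$x_1'=\beta X_1^c+d,\qquad x_j'=q(x_j+t+d)\quad(j\ge2). \tag{7}$$
If $\delta\le d$, both units fire before the first pulse arrives, and this *pair step* leads to
$$\begin{aligned}x_1'&=q(\beta X_1^c+d+\delta),\qquad x_2'=q(\beta X_2^c+d-\delta)+\delta,\\ x_j'&=q^2(x_j+t+d)+q\delta\quad(j\ge3).\end{aligned} \tag{8}$$
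Equation (8) requires that no further firing precede the arrival of the second pulse, which the bounds below guarantee. At $\delta=d$ a firing coincides with a reception and their order is a matter of convention. We admit both orders throughout, also in the definition of $\Sigma$, so our results hold for either convention.

Assign to each unit a *deficit* $n$, which is set to $N-1$ when the unit fires and drops by one with each pulse it receives. The variable $z=q^nx$ is unchanged by pulses. Two rules will decide nearly all events:

- A unit with $n\ge1$ and $z<5$ has $x<0.05$ and does not fire.
- A unit with $n=0$ and $z>1$ fires without waiting.

By (7) and (8), units that fire end the step with
$$\begin{aligned}\text{single:}\quad& z_1=1-\theta+\gamma(X_1),\\ \text{pair:}\quad& z_1=1-\theta+\gamma(X_1)+M\delta,\quad z_2=1-\theta+\gamma(X_2)-(1-1/q)M\delta.\end{aligned} \tag{9}$$
Every other unit adds to its $z$ a *waiting gain* $q^nt$ and a *transit gain*. The latter is $q^nd$ in a single step and $q^nd+q^{n-1}\delta$ in a pair step.

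Transit gains are bounded by a geometric series. Between two firings they total less than $D/(q-1)<\theta/30$ for a member of a pair. For a unit that fired alone they total less than $1.02D$, and the first one is at least $D$. Moreover, $0\le\gamma(X)\le\theta/20$ for $1\le X\le5$, and $\gamma(X)<10^{-3}$ for $X\le q$. Hence, *apart from waiting gains*, a unit that fired alone with $X\le q$ satisfies
$$1<z<1.1 \tag{10}$$
until it fires again, the lower bound holding from the end of the next step on. Likewise, a pair that fired with $X_1\le5$ satisfies
$$z_1-1-M\delta,\quad z_2-1+(1-1/q)M\delta\ \in\ [-\theta,-0.9\theta]. \tag{11}$$

The *gap* $z_1-z_2$ of a pair is constant between firings. A pair step sets it to $\gamma(X_1)-\gamma(X_2)+\lambda\delta$. Since $X_1-X_2+\delta=x_1-x_2$ and $c/6\le\gamma'\le c$ on $[1,5]$,
$$\tfrac c6\,(x_1-x_2)\ \le\ \text{new gap}\ \le\ \lambda\,(x_1-x_2). \tag{12}$$

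We now construct the orbits. Rename the units so that $w=(1,\dots,N)$. Give the *head* pair $\{1,2\}$ deficit $0$, the single units $3\le j\le N-2$ deficits $j-1$, and the *last* pair deficit $N-2$. With the gaps $g=z_1-z_2$ and $h=z_{N-1}-z_N$, define the box $\mathcal P(w)$ by
$$\begin{gathered}0.8\theta<1-z_1<1.1\theta,\qquad 0\le g\le d,\qquad h\ge0,\\ 1<z_j<1.1\ \ (3\le j\le N-2),\qquad |z_j-1|<5\theta\ \ (j=N-1,N).\end{gathered} \tag{13}$$

From this box the head performs a pair step with $t=1-z_1$ and $\delta=g$. All other units receive waiting gains between $0.8q^2\theta$ and $3.3$, so they have $1<z<5$ until they fire. The single units therefore fire one by one without waiting, followed by the last pair with $\delta=0$. This *round* restores all deficits and gives
$$\begin{gathered}z_1'=1-t_A+Mg,\qquad g'=\lambda g,\\ z_j'=\gamma(X_j)+\alpha_j',\qquad X_j=z_j+q^{n_j}(1-z_1)+q^{n_j-1}g+\alpha_j\quad(j\ge3).\end{gathered} \tag{14}$$
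Here $\alpha_j$ and $\alpha_j'$ are constants that depend on $j$ only through the deficit $n_j$, and
$$t_A=\theta-d\,(q^2+\dots+q^{N-2})\in(0.96\theta,\theta). \tag{15}$$
If $g'<d$, then $Mg<d$, and (10) and (11) put the new state in $\mathcal P(w)$. If $g'>d$, we call it an *exit state*. At $g'=d$ both continuations are admitted.

For $g=0$ the head settles at $z_1=z_2=1-t_A$, and each $z_j$ obeys a contraction with slope at most $c$. The fixed point is $A(w)$, which proves (i). The four boxes obtained by reordering the pairs form a neighborhood of it. Its period is $t_A+(N-2)d$, and its last pair contracts with multiplier
$$\mu=cM\beta X_*^{\,c-1},\qquad X_*=1-\theta+\gamma(X_*)+q^{N-2}(t_A+d)+d\sum_{i=1}^{N-4}q^i, \tag{16}$$
where $X_*$ is the unique solution in $(1,5)$.

Next we follow an exit state whose last pair has a gap $H<d/\lambda^2$. By (14), $z_1\ge1-\theta$ and $1-4\theta\le z_2\le1-t_A$. Hence $\delta\ge d$, and unit 1 fires alone after a wait $t\le\theta$. Its pulse lifts $x_2$ to a value between $q(1-4\theta)$ and $q$. The other units gain at most $q^{N-2}\theta<3$ from the wait. Thus units $2,\dots,N-2$ fire one by one without waiting, and the last pair reaches deficit $0$.

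The state is now *open*, in the following sense. In front is a pair with deficit $0$ and gap below $d$, whose leader has $1-\theta\le z<5$. Behind it are units $1,\dots,N-2$ with deficits $2,\dots,N-1$, which have fired alone and have had no waiting gain since.

From an open state the front pair performs a pair step with a wait $t\le\theta$. By (10), the others then have $z_j=\zeta_j+q^{j+1}t$ with $1<\zeta_j<1.1$. So $z_j<5$ for $j\le N-3$. Also $z_{N-2}<3q+2$, which keeps $x_{N-2}<0.05$ while its deficit is at least $2$. Units $1,\dots,N-4$ therefore fire alone without waiting. Then units $N-3$ and $N-2$ have deficits $0$ and $1$, and
$$x_{N-3}=\zeta_{N-3}+q^{N-2}t,\qquad x_{N-2}=\zeta_{N-2}/q+q^{N-2}t. \tag{17}$$
In particular $1<x_{N-3}<5$ and $x_{N-3}-x_{N-2}>0.9$.

If $x_{N-2}>1-d$, these two units *merge*: they fire in a pair step and, by (12), acquire a gap of at least $c/7$. If $x_{N-2}<1-d$, they fire one after the other. At equality either may happen, and no waiting occurs in any case. If $t>0.8\theta$, then $x_{N-2}>1.6$ and the merger is certain.

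The front pair is now back at deficit $0$. It satisfies (11) with $M\delta<d$, because its gap before firing was at most $\lambda H<d/\lambda$. Its next wait therefore lies in $(0.8\theta,\theta]$. If there was no merger, the state is open again and the merger occurs in the second pass. After the merger, (10)–(12) show that the state lies in $\mathcal P(w^+)$, with gaps
$$cH/6\le g\le\lambda^2H,\qquad c/7\le h<10\theta. \tag{18}$$
The whole switch takes at most $3N$ steps.

For $c=0$ we have $\gamma\equiv0$, so one round makes $h=0$. Every state of $\mathcal P(w)$ with $0<g<d$ thus exits with $H=0$ and enters $\mathcal P(w^+)$ with $g=0$. One more round puts it exactly on $A(w^+)$. If unit 2 leads instead, the destination is $A(\tilde w^+)$. Only the hyperplane $g=0$ stays at $A(w)$. Each orbit is also a successor of another one, so its basin contains an open set. This proves (ii).

For $c>0$, consider a trajectory that performs rounds in $\mathcal P(w)$ throughout the past. By (14), its present gap $g$ determines all earlier values of $g$ and $z_1$. Each $X_j$ then obeys a driven contraction of $[1,5]$, which has exactly one solution defined for all past times. So for each $g>0$ there is exactly one such past, and it tends to $A(w)$. These trajectories and their counterparts for $\tilde w$ form the unstable manifold.

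Units $N-1$ and $N$ obey the same recursion, so $h=0$ on this manifold. By (18) the trajectories enter $\mathcal P(w^+)$ with $g=0$, and they converge to $A(w^+)$. This proves (iii).

The graph is generated by the rotation $w\mapsto w^+$ and the exchange $w\mapsto\tilde w$. For odd $N$ these generate all permutations, so the $N!/4$ orbits form one strongly connected network. For even $N$ they generate the rotations of $N/2$ consecutive two-unit blocks and the exchanges within blocks. The strongly connected components then have $N2^{N/2-3}$ nodes each.

We turn to (iv). Terms $O(1)$ and constants $C$ may depend on the parameters, including $c>0$, but not on the trajectory. A visit that begins with gaps $g,h>0$ has $m$ rounds, where $d\le\lambda^mg\le\lambda d$. Let $g_i$ be the head gap in round $i$, and $X^{(i)}$ the value at which a given member of the last pair fires. Equation (14) gives
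$$|X^{(i)}-X_*|\le c\,|X^{(i-1)}-X_*|+Cg_i .$$
Since $\sum_ig_i\le2d$, the sum of the $|X^{(i)}-X_*|$ is bounded. Each round multiplies $h$ by a value of $\gamma'$ taken between the two firing values, and $\log\gamma'$ is Lipschitz on $[1,5]$. Hence
$$H=h\,\mu^m e^{O(1)}. \tag{19}$$

For large $m$ this gives $H<d/\lambda^2$, so (18) applies. After the first switch $h$ is bounded above and below, and the lengths of successive visits obey
$$|m_{k+1}-\rho\,m_k|\le C\quad\text{whenever } m_k\ge C,\qquad \rho=\frac{\log(1/\mu)}{\log\lambda}. \tag{20}$$
For the initial visit we still have $m_1\ge\rho m_0-C$. The comparison of contraction and expansion in (20) is the one familiar from smooth heteroclinic cycles [10].

Differentiating (16) gives $0<dX_*/dc<2$, so $d\log\mu/dc>1/c-2>0$. At $c=\theta/40$ we have $\lambda\mu\ge\lambda\theta/240>1$. Thus $c_*$ exists and is unique, and $\rho>1$ exactly when $c<c_*$.

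The set $\Sigma$ is compact, because exit gaps range over $[d,\lambda d]$, switches have bounded length, and convergence at both ends is uniform. Near $\Sigma$ the step rule (7), (8) has a closed graph, since both event orders are admitted. A trajectory starting sufficiently close to $\Sigma$ therefore stays close to it until it is as near to a saddle as we please. Then $m_0$ is as large as we please. Distinct phases remain distinct by (7), (8) and (12), so they give $g,h>0$. If instead some visit has $g=0$, the trajectory converges to that saddle.

Let $\rho>1$. By (20), all $m_k$ are large and $m_k\to\infty$. The increments of $m_k\rho^{-k}$ are $O(\rho^{-k})$, so $m_k=\Gamma_0\rho^k+O(1)$ with $\Gamma_0>0$. A visit lasts $m_k$ periods up to a bounded error, which yields (6).

It remains to control the distance from $\Sigma$. During the first half of the initial visit, (14) keeps the trajectory near the saddle. We claim that between the midpoints of two consecutive visits the distance from $\Sigma$ tends to zero, uniformly, as both lengths tend to infinity. Otherwise there is a sequence of such trajectories with checkpoints at a fixed distance from $\Sigma$. After passing to a subsequence there are two cases.

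- The number of steps between these checkpoints and the intervening exit diverges. They then lie far from both ends of a visit, where (14) forces them to approach a saddle.
- This number stays bounded. A diagonal subsequence then converges to a trajectory that performs rounds throughout the past, and such a trajectory lies in $\Sigma$.

Both cases are contradictory. Hence $\Sigma$ is Lyapunov stable and attracts a neighborhood.

Let $\rho<1$. By (20), the $m_k$ decrease until $m_k\le C'$ for some $k\ge1$, with a fixed $C'$. That visit begins with $g\ge d\lambda^{-C'}$ and $h\ge c/7$, so all $x_i$ are separated by a fixed amount. At every point of $\Sigma$, however, two units coincide. The trajectory has thus left a fixed neighborhood of $\Sigma$, which completes the proof of (iv).

Links need not survive in this way. Let $N\ge3$ and replace (4) by the open conditions
$$q>100,\qquad 1/5<\theta<1/4,\qquad 1/2<D<3/5. \tag{21}$$
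We prove the following.

**(v)** For $c=0$ there are unstable attractors $B_1,\dots,B_N$, with a link $B_j\to B_l$ for all $l\ne j$. These orbits persist for small $c>0$, but no heteroclinic connection leaves any of them. For $N=3$ there is an interval $I\subset(0,\infty)$ such that, for all large $m$ and all $c\in\lambda^{-m}I$, an asymptotically stable periodic orbit passes within $O(c)$ of the three orbits in turn. It makes exactly $m$ rounds between switches.

On $B_j$ all units except $j$ form a cluster that fires freely and triggers $j$. This type of state and its switching rule were found for $N=5$, $c=0$ in Ref. [7]. Put $t_B=\theta-qd\in(0.19,0.25)$, note that $0.15<M\beta<0.3$, and take $c$ small enough that $M^c\le2$.

Consider a checkpoint with $x_j<0.1$, a cluster of spread less than $d$, and a wait $t\in(0.1,0.3)$. Count time from the first firing. The first pulse to arrive, at time $d$, already triggers $j$. No unit fires a second time before the pulse of $j$ ends the round at time $2d$.

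If the cluster is synchronous, it ends the round at $1-t_B$, while
$$x_j'=\beta\,[M(x_j+t+d)]^c+d<6\beta .$$
This is a contraction in $x_j$, and its fixed point at $t=t_B$ is $B_j$. If the cluster is not exactly synchronous, $j$ receives a pulse after its reset, and $x_j'\ge q\beta>100\beta$.

Thus all states with an asynchronous cluster leave a fixed neighborhood of $B_j$. A trajectory that stays in this neighborhood throughout the past has a synchronous cluster, and by contraction it is $B_j$ itself. No heteroclinic connection can therefore start at $B_j$.

To find the links, let unit $l$ lead the remaining group $R$ of $N-2$ synchronous cluster units by $0<g<d$. Unit $j$ fires at $X_j=q(x_j+t+d)$, and (2) gives
$$x_l'=1-t_B+(M-q)g,\qquad g'=\lambda g,\qquad x_j'=q^{N-2}(\beta X_j^c+g)+d-g. \tag{22}$$
As long as $g'<1/20$, we have $t'>0.14$ and $x_j'<0.02$. Since $\lambda d>1/20$, any gap $G\in(d,1/20)$ is reached after $m$ rounds from the initial gap $\lambda^{-m}G$.

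At gap $G$ the pulse of $l$ triggers $R$ and $j$ together, at
$$X_R=q(1-G+d)\ >\ X_j=q(x_j+t+d). \tag{23}$$
Their pulses lift $l$ to $M(\beta+2d)=1-\theta+D>1$, so it fires again at time $2d$. At time $3d$,
$$x_R=1-t_B+\gamma(X_R),\qquad x_j=1-t_B+\gamma(X_j),\qquad x_l=\beta(1-\theta+D)^c+d. \tag{24}$$

For $c=0$ this state lies on $B_l$. Small changes of the initial state, including ones that split $R$, do not change which pulse triggers which unit. Hence open sets arbitrarily close to $B_j$ land on $B_l$. This gives all the links and shows that every $B_l$ is an unstable attractor. For $c>0$, in contrast, the new cluster has the gap $\gamma(X_R)-\gamma(X_j)>0$, and the trajectory is not captured by $B_l$.

For $N=3$, the state (24) is again of the form to which (22) applies, with the roles of the units rotated. Put $c=a\lambda^{-m}$ and consider the map from one exit to the next, modulo this rotation. As $m\to\infty$, the gap after $m$ rounds,
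$$G'=\lambda^m\left[\gamma(X_R)-\gamma(X_j)\right],$$
converges in $C^1$ to $aM\beta\log(X_R/X_j)$. The other coordinates are given by (22) with $g=G'/\lambda$. There the factor $X_j^c$ tends to $1$ in $C^1$, because the firing values and their derivatives stay bounded from round to round.

The limiting map thus has a curve as its image, on which it acts as $G\mapsto af(G)$ with
$$f(G)=M\beta\log\frac{1-G+d}{t_B+q\beta+2d-(q-1)^2G/\lambda}. \tag{25}$$
For $d<G<1/20$ the denominator lies in $(0.165,0.26)$, and $(q-1)^2/\lambda<1/2$. So $f>1.2M\beta$ and $|f'|<3.1M\beta$, whence $|Gf'/f|<0.13$.

Each such $G$ is therefore a fixed point for $a=G/f(G)$, with multipliers $Gf'/f$, $0$ and $0$. These values of $a$ fill an open interval. On any compact subinterval $I$, the implicit function theorem continues the fixed point, with its stability, to all large $m$. Three switches close the orbit, and (24) gives its distance $O(c)$ from the $B_j$. This proves (v).

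In summary, a closed network of unstable attractors bifurcates into an asymptotically stable heteroclinic network at every size $N\ge4$. Its switching exponent diverges only doubly logarithmically as $c\to0$, and it loses stability at a reset strength of order $q^{1-N}$. The same model also has links that do not become connections, and a network that is replaced by a limit cycle with period of order $\log(1/c)$. Both parameter sets require a strongly concave rise function and do not contain the values simulated in Ref. [8]. We have not decided the borderline case $c=c_*$.

The two outcomes differ in two respects. Near $A(w)$ each trigger is the last pulse of the preceding cluster, and the next head pair is already synchronous before the switch begins. Near $B_j$ the trigger is the first pulse, and the next cluster is assembled during the switch. Some care is therefore needed when unstable attractors are used as a proxy for heteroclinic switching. Even when all links survive, the itineraries differ: at $c=0$ small perturbations can select any path through the network, whereas for $0<c<c_*$ an unperturbed trajectory remembers the order of the units and repeats a single cycle.

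---

[1] J. Milnor, Commun. Math. Phys. **99**, 177 (1985).

[2] M. Timme, F. Wolf, and T. Geisel, Phys. Rev. Lett. **89**, 154105 (2002); Chaos **13**, 377 (2003).

[3] D. Hansel, G. Mato, and C. Meunier, Phys. Rev. E **48**, 3470 (1993); H. Kori and Y. Kuramoto, Phys. Rev. E **63**, 046214 (2001); H. Kori, arXiv:cond-mat/0305458; P. Ashwin and J. Borresen, Phys. Rev. E **70**, 026203 (2004).

[4] F. S. Neves and M. Timme, Phys. Rev. Lett. **109**, 018701 (2012).

[5] P. Ashwin and M. Timme, Nonlinearity **18**, 2035 (2005).

[6] H. Broer, K. Efstathiou, and E. Subramanian, Nonlinearity **21**, 13 (2008); **21**, 1385 (2008).

[7] F. S. Neves and M. Timme, J. Phys. A **42**, 345103 (2009); arXiv:2011.00888.

[8] C. Kirst and M. Timme, Phys. Rev. E **78**, 065201 (2008); arXiv:0709.3432.

[9] R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. **50**, 1645 (1990).

[10] M. Krupa and I. Melbourne, Ergodic Theory Dynam. Systems **15**, 121 (1995).
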